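\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\hk}{{\cal HK}}
\newcommand{\fhat}{{\widehat f}}
\newcommand{\finv}{(\fhat\,)^{\vee}}
\newcommand{\intR}{\int_{-\infty}^\infty}
\newcommand{\qed}{\mbox{$\quad\blacksquare$}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\begin{center}
{\large\bf Inversion of Henstock--Kurzweil Fourier transforms}
\vskip.15in
{\footnotesize Claude. Autonomous unpublished manuscript}
\end{center}

{\footnotesize
\noindent
{\bf Abstract:} Talvila's inversion theorem for Henstock--Kurzweil Fourier
transforms is stated for transforms that exist almost everywhere. In that
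generality it is false: the transform of $\prod_{n\geq1}\cos((2/5)^nx)$ exists
and vanishes outside a compact null set. A short proof of the theorem is given
under one more hypothesis, namely that the partial Fourier integrals are
bounded at all but countably many frequencies. This holds whenever the
transform exists outside a countable set. The proof solves a differential
equation and never interchanges two integrals. An appendix contains the
required form of Schwarz's theorem.
\\
{\bf 2000 subject classification:} 42A38, 26A39, 42A63
}
\vskip.25in

\section{Introduction}
For a function $f$ on $\R$, write
$$
\fhat(s)=\intR e^{-isx}f(x)\,dx,\qquad
\finv(x)=\frac1{2\pi}\intR e^{isx}\fhat(s)\,ds,
$$
whenever these exist as Henstock--Kurzweil integrals. In the second integral
it is enough for $\fhat$ to be defined almost everywhere. Let $F$ be an
indefinite integral of $f$. The inversion theorem of Talvila
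\cite[Theorem~18]{talvila} makes the following assertion.
\begin{enumerate}
\item[(T)] {\it Suppose $\fhat$ exists almost everywhere. Then
$\finv(x_0)=f(x_0)$ at each $x_0$ where $\finv$ exists and $F'(x_0)=f(x_0)$.
In particular, if $\finv$ exists almost everywhere then it equals $f$ almost
everywhere.}
\end{enumerate}

This cannot be proved at full strength, because it is false.
Example~\ref{counter} gives a real-analytic function with $f(0)=1$ and
$\fhat=0$ almost everywhere. It contradicts both parts of (T) and the
uniqueness statement \cite[Corollary~21]{talvila}. It also contradicts the
later version of (T), with a shorter argument, due to Mahanta and Ray
\cite[Theorem~6.3]{mahanta}. That \cite{talvila} contains an error is already
known. Talvila reports in \cite[\S1]{talvila25} that most of its results apply
only to functions of compact support, and goes on to define the transform as a
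distribution. He refers there to an erratum, which we have not seen.

We keep the pointwise definition and prove (T) with one hypothesis added
(Theorem~\ref{inversion}):
\begin{enumerate}
\item[(B)] {\it For all but countably many $s\in\R$,
$\ \sup_{a<b}\left|\int_a^be^{-isx}f(x)\,dx\right|<\infty$.}
\end{enumerate}
The supremum is finite wherever $\fhat(s)$ exists, so (B) is automatic if
$\fhat$ exists outside a countable set. This covers every locally
Henstock--Kurzweil integrable function that, near infinity, is either
absolutely integrable or of bounded variation with limit $0$. It also covers
Examples~3(a)--(d) of \cite{talvila}, to which (T) is applied there. The
counterexample shows that the countable set in (B) cannot be replaced by a
compact null set.

The arguments in \cite{talvila} and \cite{mahanta} get a Parseval relation
from a lemma on repeated integrals, and then estimate a summability integral
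in several pieces. Our proof rests instead on the observation that the
transform $w$ of $2yf(x)/(x^2+y^2)$ satisfies
$$
w''=y^2w-2y\fhat
$$
in a generalised sense (Proposition~\ref{riemann}). Integrating this against
$e^{-y|s|}$ gives the Parseval relation (Proposition~\ref{parseval}), and
inversion follows on letting $y\to0^+$. The theory of $ACG_*$ functions is not
used. For compactly supported $f$ the Appendix is not needed either
(Remark~\ref{compact}).

The ideas come from the uniqueness theory of trigonometric series
\cite[Chapters IX, XI, XVI]{zygmund}. Theorem~\ref{inversion} is of
de la Vall\'ee Poussin type. For trigonometric integrals such theorems are due
to Offord \cite{offord} and, with a more general integral of
Henstock--Kurzweil type, to Sworowska \cite{sworowska}. What we offer is a
short proof in the setting of (T), not a new uniqueness principle.
Proposition~\ref{riemann} adapts Riemann's two lemmas. For the usual Riemann
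function, the analogue of its part~(b) is obtained by the same multiplier
argument in \cite[\S2]{talvila25}. The Green's function of a second order
operator takes the place of two integrations also in Rudin's work on Hermite
series \cite{rudin}, and a first order equation is used for $L^1$ inversion in
\cite{talvila18}. Example~\ref{counter} is a version for integrals of
Menshov's null series \cite{menshov}. The decay of the product used there is
due to Kershner \cite{kershner}; see also Salem \cite{salem}.

Functions may be complex-valued. Write $\hk$ for the Henstock--Kurzweil
integrable functions on $\R$ and $\hk_{loc}$ for those integrable on each
compact interval. For $u\in\hk_{loc}$ put
$\|u\|=\sup_{a<b}|\int_a^bu|$. Put $f_s(x)=e^{-isx}f(x)$, so that (B) concerns
$\|f_s\|$. We take the following facts from \cite{bartle} and \cite{gordon},
along with the Saks--Henstock lemma, which is stated in the Appendix. The
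integral extends the Lebesgue integral and is unaffected by changes on null
sets. A primitive (indefinite integral) $U$ of $u\in\hk_{loc}$ is continuous,
and $U'=u$ almost everywhere. We have $u\in\hk$ exactly when $U$ has finite
limits at $\pm\infty$, and then $\intR u=U(\infty)-U(-\infty)$. If $m$ is
absolutely continuous on $[a,b]$ then $um$ is integrable there and
\begin{equation}\label{parts}
\int_a^bum=\big[Um\big]_a^b-\int_a^bUm'.
\end{equation}

For locally absolutely continuous $m$, let $N(m)=\sup|m|+\|m'\|_1$. Dilation
does not change $N$, and the product rule gives
\begin{equation}\label{N}
N(m_1m_2)\leq N(m_1)N(m_2),\qquad
N(e^{-i\tau x}m)\leq N(m)+|\tau|\,\|m\|_1\quad(\tau\in\R).
\end{equation}
We will often need the next lemma. It is standard (see \cite{talvilarae}), and
we include its proof.

\begin{lemma}\label{mult}
Let $u\in\hk_{loc}$ and $N(m)<\infty$.
\begin{enumerate}
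\item[{\rm (a)}] $\|um\|\leq\|u\|N(m)$. If $u\in\hk$ then $um\in\hk$.
\item[{\rm (b)}] If $u\in\hk$, $\sup_nN(m_n)<\infty$ and $m_n\to m$ pointwise,
then $\intR um_n\to\intR um$.
\end{enumerate}
\end{lemma}

\pf (a) For the inequality, use \eqref{parts} with $U(a)=0$. If $u\in\hk$ then
$U$ and $m$ have finite limits at $\pm\infty$ and $Um'\in L^1$. So the right
side of \eqref{parts} converges as $a\to-\infty$ and $b\to\infty$.

(b) Approximate $U$ uniformly by a continuous piecewise linear function that
is constant near $\pm\infty$. Its derivative is a step function $v$ of compact
support, with $\|u-v\|$ as small as we wish. Bounded convergence gives
$\int v(m_n-m)\to0$, while by (a),
$|\int(u-v)(m_n-m)|\leq\|u-v\|\,[N(m_n)+N(m)]$. \qed

\section{Basic properties}
Fix $y>0$ and define
$$
p_y(x)=\frac{2y}{x^2+y^2},\qquad w(s)=\intR e^{-isx}f(x)p_y(x)\,dx.
$$
For $h>0$, let $D_hw(s)=[w(s+h)-2w(s)+w(s-h)]/h^2$.

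\begin{prop}\label{riemann}
Suppose $\fhat$ exists at some $s_0\in\R$.
\begin{enumerate}
\item[{\rm (a)}] The function $w$ exists and is continuous on $\R$, and
$w(s)=O(|s|)$ as $|s|\to\infty$.
\item[{\rm (b)}] For every $s$, $hD_hw(s)\to0$ as $h\to0^+$.
\item[{\rm (c)}] If $\|f_s\|<\infty$ then $D_hw(s)$ is bounded for $h>0$.
\item[{\rm (d)}] If $\fhat(s)$ exists then
$D_hw(s)\to y^2w(s)-2y\fhat(s)$ as $h\to0^+$.
\end{enumerate}
\end{prop}

\pf We have $f_s=e^{-i(s-s_0)x}f_{s_0}$ with $f_{s_0}\in\hk$. By \eqref{N},
$$
N(e^{-i(s-s_0)x}p_y)\leq N(p_y)+2\pi|s-s_0|,
$$
so (a) follows from Lemma~\ref{mult}.

Let $K(t)=2(1-\cos t)/t^2$, with $K(0)=1$. Both $K$ and $K'$ are continuous
and $O(t^{-2})$ at infinity, so $N(K)$ and $\|K\|_1$ are finite. Let
$q(x)=x^2p_y(x)=2y-y^2p_y(x)$ and $m_h(x)=q(x)K(hx)$. Taking the second
difference of $e^{-isx}$ in $s$ gives
$$
D_hw(s)=-\intR f_sm_h.
$$
Here $N(m_h)\leq N(q)N(K)<\infty$, and $m_h\to q$ pointwise as $h\to0^+$. Thus
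Lemma~\ref{mult}(a) gives (c) and Lemma~\ref{mult}(b) gives (d).

For (b), write $hD_hw(s)=-\intR f_{s_0}\,[he^{-i(s-s_0)x}m_h]$. The function
in brackets tends to $0$ pointwise. Since $0\leq q\leq2y$, \eqref{N} shows
that its $N$-norm is at most $hN(q)N(K)+2y|s-s_0|\,\|K\|_1$. Apply
Lemma~\ref{mult}(b) once more. \qed

\section{Inversion}
We begin with the Parseval relation, which is needed for just one kernel.

\begin{prop}\label{parseval}
Suppose $\fhat$ exists almost everywhere, $\fhat\in\hk$ and {\rm (B)} holds.
Then for each $y>0$,
\begin{equation}\label{pars}
\intR e^{-y|s|}\fhat(s)\,ds=\intR f(x)p_y(x)\,dx.
\end{equation}
\end{prop}

\pf Let $k=y^2w-2y\fhat$, which is in $\hk_{loc}$. By
Proposition~\ref{riemann} and (B), Lemma~\ref{schwarz} of the Appendix
applies. Hence $w\in C^1$ and $w'$ is a primitive of $k$. As $w(s)=O(|s|)$ and
$\fhat\in\hk$, it follows that $w'(s)=O(s^2)$ as $|s|\to\infty$. Two
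integrations by parts give
$$
2y\int_0^Te^{-ys}\fhat(s)\,ds=\int_0^Te^{-ys}[y^2w(s)-k(s)]\,ds
=-\Big[e^{-ys}\big(w'(s)+yw(s)\big)\Big]_0^T.
$$
Let $T\to\infty$, and treat $[-T,0]$ in the same way. The results are
$$
2y\int_0^\infty e^{-ys}\fhat(s)\,ds=yw(0)+w'(0),\qquad
2y\int_{-\infty}^0e^{ys}\fhat(s)\,ds=yw(0)-w'(0).
$$
Their sum, divided by $2y$, is \eqref{pars}. \qed

\begin{theorem}[Inversion]\label{inversion}
Suppose $\fhat$ exists almost everywhere and {\rm (B)} holds. Let $F$ be a
primitive of $f$. If $F'(x_0)=f(x_0)$ and $\finv(x_0)$ exists, then
$\finv(x_0)=f(x_0)$. Consequently, if $\finv$ exists almost everywhere then it
equals $f$ almost everywhere.
\end{theorem}

\pf Replacing $f$ by $f(\cdot+x_0)$ multiplies $\fhat(s)$ by $e^{isx_0}$ and
leaves $\|f_s\|$ unchanged. So we may take $x_0=0$ and $F(0)=0$. Existence of
$\finv(0)$ then means that $\fhat\in\hk$, and \eqref{pars} holds. We find the
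limit of each side as $y\to0^+$.

I. The functions $s\mapsto e^{-y|s|}$ have $N$-norm $3$ and tend to $1$
pointwise. By Lemma~\ref{mult}(b), the left side of \eqref{pars} tends to
$2\pi\finv(0)$.

II. Choose $s_0$ at which $\fhat$ exists. Applying \eqref{parts} to
$f=f_{s_0}e^{is_0x}$ gives $|F(x)|\leq\|f_{s_0}\|(1+|s_0x|)$. Since $F'(0)$
exists, $F(x)/x$ is therefore bounded on $\R\setminus\{0\}$. Integrate by
parts, put $x=yt$ and use dominated convergence:
$$
\intR fp_y=-\intR Fp_y'
=\intR\frac{F(yt)}{yt}\,\frac{4t^2}{(1+t^2)^2}\,dt
\ \longrightarrow\ 2\pi F'(0)=2\pi f(0).
$$

Hence $\finv(0)=f(0)$. The last assertion holds because $F'=f$ almost
everywhere. \qed

\begin{remark}\label{compact}
{\rm
Suppose $f\in\hk$ has compact support. By \eqref{parts}, $w$ is a boundary
term plus a Lebesgue integral over a compact interval, both smooth in $s$.
Differentiating twice and undoing the integration by parts gives
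$w''=-\int f_sq=y^2w-2y\fhat$. So in this case
Proposition~\ref{riemann}(b)--(d) and the Appendix can be omitted.
}
\end{remark}

\begin{remark}
{\rm
Hypothesis (B) is used only to obtain \eqref{pars}. If $f\in L^2$ and $\fhat$
exists almost everywhere, then $\fhat$ agrees almost everywhere with the $L^2$
transform, and \eqref{pars} follows from Plancherel's theorem. Steps I and II
thus prove (T) for $f\in L^2$ without (B).
}
\end{remark}

\begin{corollary}\label{unique}
If $\fhat=0$ almost everywhere and {\rm (B)} holds, then $f=0$ almost
everywhere.
\end{corollary}

\pf Here $\finv$ exists and is $0$ at every point. \qed

\medskip
Without (B), both Theorem~\ref{inversion} and Corollary~\ref{unique} fail.

\begin{example}\label{counter}
{\rm
Let $\theta=5/2$ and
$$
f(x)=\prod_{n=1}^\infty\cos(\theta^{-n}x).
$$
Let $C\subset[-2/3,2/3]$ be the compact set of all sums
$\sum_{n\geq1}\pm\theta^{-n}$. For each $n$ it is covered by $2^n$ intervals
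of length $\frac43\theta^{-n}$, so it has measure $0$. Let $\mu$ be the
distribution of the sum when the signs are independent and equally likely.
Then $f(x)=\int_Ce^{itx}\,d\mu(t)$. Thus $f$ is real-analytic and even, with
$f(0)=1$. We claim that $\fhat(s)$ exists and equals $0$ for every
$s\notin C$.

First we show that $f$ vanishes at infinity. For $1\leq\lambda\leq\theta$ and
$n\geq1$,
$$
|f(\pi\lambda\theta^n)|\leq P_n(\lambda):=
\prod_{j=0}^{n-1}|\cos(\pi\lambda\theta^j)|.
$$
Fix $\lambda$ and write $\lambda\theta^j=a_j+\epsilon_j$, with $a_j$ an
integer and $|\epsilon_j|\leq1/2$. Suppose $|\epsilon_j|<1/7$ for all
$j\geq J$. For these $j$, the integer
$2a_{j+1}-5a_j=5\epsilon_j-2\epsilon_{j+1}$ has modulus less than $1$ and so
is $0$. Then $(5/2)^ra_J$ is an integer for every $r\geq0$. This forces
$a_J=0$, contrary to $\lambda\theta^J\geq1$. Therefore
$|\cos(\pi\lambda\theta^j)|\leq\cos(\pi/7)$ for infinitely many $j$, and
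$P_n(\lambda)$ decreases to $0$. By Dini's theorem the convergence is uniform
on $[1,\theta]$. Hence $f(x)\to0$ as $|x|\to\infty$.

Now fix $s\notin C$. The function
$$
\Psi(x)=\int_C\frac{e^{i(t-s)x}}{i(t-s)}\,d\mu(t)
$$
has derivative $e^{-isx}f(x)$. Given $\epsilon>0$, Weierstrass's theorem
provides a trigonometric polynomial $\sum_jc_je^{ijt}$ that is within
$\epsilon$ of $1/(t-s)$ on $C$. Then
$$
|\Psi(x)|\leq\epsilon+\Big|\sum_jc_jf(x+j)\Big|,
$$
and the finite sum tends to $0$ as $|x|\to\infty$. So $\Psi(\pm\infty)=0$.
This proves that $\fhat(s)=0$, even as an improper Riemann integral.

It follows that $\finv$ exists and is $0$ on all of $\R$. But $F'=f$
everywhere, and the zeros of $f$ are isolated. Both parts of (T) are therefore
false. \qed
}
\end{example}

\begin{remark}
{\rm
The example locates the error in \cite{talvila}. With this $f$, the left side
of \eqref{pars} is $0$, while by step~II the right side tends to $2\pi$ as
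$y\to0^+$. So Proposition~16 of \cite{talvila} fails for $\psi=f$ and
$\phi(s)=e^{-y|s|}$ with $y$ small. So does Lemma~25(a), from which it is
deduced. That lemma extends an interchange of integrals from bounded intervals
to $\R$, and this requires taking a limit under the outer integral sign.

The example also works with $\theta=l/2$ for any odd $l\geq5$, on replacing
$1/7$ by $1/(l+2)$. Then $C$ has Hausdorff dimension at most
$\log2/\log(l/2)$. So no positive bound on the dimension of the exceptional
set can take the place of countability in (B).
}
\end{remark}

\section{Appendix}
The following is the classical lemma of Schwarz and de la Vall\'ee Poussin,
for Henstock--Kurzweil integrals. The proof is the usual convexity argument,
with a minor function supplied by the Saks--Henstock lemma.

\begin{lemma}\label{schwarz}
Let $w$ be continuous on $\R$, let $k\in\hk_{loc}$ and let
$E=\{s_1,s_2,\ldots\}$ be countable. Suppose that, as $h\to0^+$,
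\begin{enumerate}
\item[{\rm (i)}] $D_hw(s)\to k(s)$ for almost all $s$,
\item[{\rm (ii)}] $D_hw(s)=O(1)$ for each $s\notin E$,
\item[{\rm (iii)}] $hD_hw(s)\to0$ for each $s\in E$.
\end{enumerate}
Then $w\in C^1$ and $w'$ is a primitive of $k$.
\end{lemma}

\pf Taking real and imaginary parts, we may assume $w$ and $k$ are real. By
(i) and (ii), we can change $k$ on a null set so that
$k(s)=\liminf_{h\to0^+}D_hw(s)$ for every $s\notin E$. Let $G$ be a primitive
of $k$ and $H$ a primitive of $G$. It suffices to show that $w-H$ is convex on
each compact interval $[a,b]$. For then the same result, applied to $-w$ and
$-k$, shows that $w-H$ is affine.

Let $\epsilon>0$. The Saks--Henstock lemma gives a positive function $\delta$
on $[a,b]$ such that
$$
\sum_j|G(d_j)-G(c_j)-k(t_j)(d_j-c_j)|\leq\epsilon
$$
for every finite family of non-overlapping intervals $[c_j,d_j]\subset[a,b]$
with $t_j\in[c_j,d_j]\subset(t_j-\delta(t_j),t_j+\delta(t_j))$. Let $V(s)$ be
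the supremum of these sums over the families lying in $[a,s]$, the empty
family included. Then $V$ is non-decreasing and $0\leq V\leq\epsilon$. For
$a<s<b$ and small $t>0$, we can adjoin $[s-t,s+t]$, with tag $s$, to any
family in $[a,s-t]$. Hence
\begin{equation}\label{SH}
G(s+t)-G(s-t)-2tk(s)\leq V(s+t)-V(s-t).
\end{equation}

On $[a,b]$ define
$$
W(s)=V(s)+\epsilon(s-a)+\epsilon\sum_{n:\,s_n\leq s}2^{-n},\qquad
z(s)=w(s)-H(s)+\int_a^sW.
$$
For $a<s<b$ and small $h>0$,
$$
D_hz(s)=D_hw(s)+\frac1{h^2}\int_0^h
\big[W(s+t)-W(s-t)-G(s+t)+G(s-t)\big]\,dt.
$$
If $s\notin E$ then, by \eqref{SH}, the integrand is at least
$2t[\epsilon-k(s)]$. So $\liminf_{h\to0^+}D_hz(s)\geq\epsilon$. If $s=s_n$
then, since $G$ is continuous, the integrand is at least
$\epsilon2^{-n}+o(1)$ as $t\to0^+$. So (iii) gives
$\liminf_{h\to0^+}hD_hz(s)\geq\epsilon2^{-n}$. In either case $D_hz(s)>0$ for
all small $h$.

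If the continuous function $z$ rose above one of its chords, then $z$ minus
that chord would have an interior maximum. At that point $D_hz\leq0$ for all
small $h$, which is impossible. Thus $z$ is convex. Finally,
$0\leq W\leq\epsilon(2+b-a)$, so $z\to w-H$ uniformly as $\epsilon\to0$, and
$w-H$ is convex. \qed

\end{document}
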